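\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[Protected gates]{A string decomposition of the protected gates of non-abelian topological codes}
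\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological code realizes the TQFT module of a surface inside a lattice of finite quantum systems. Its protected gates are the operators induced by unitaries which preserve locality. We determine these gates for all string-net codes, in every genus and with any number of punctures. Each one is the product of a string operator, colored by invertible objects, and of a braided autoequivalence. This solves, for these codes, the classification problem raised by Beverland, Buerschaper, Koenig, Pastawski, Preskill and Sijher. The proof is given for a general class of commuting projector codes, and it also covers unitaries which are only approximately local.
\end{abstract}

\maketitle\setcounter{section}{-1}

\section{Introduction}
Given a unitary fusion category $\cA$ and a triangulated closed oriented surface $\Sigma$, the string-net code \cite{LW,KKR} is a subspace of a tensor product of Hilbert spaces, with one factor for each triangle. This subspace is isomorphic to the TQFT module $V(\Sigma)$ of the center $\cC$ of $\cA$ \cite{Ki}. A \emph{protected gate} is an operator on $V(\Sigma)$ induced by a unitary of the tensor product which preserves locality, for example a circuit of bounded depth. Such gates do not spread errors, and it is a basic problem to find all of them.

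For stabilizer codes in dimension two, Bravyi and K\"onig \cite{BK} proved that protected gates are in the Clifford group; see \cite{Yo,WB} for a description by domain walls. The problem for general anyons was raised in \cite{Bev}. It is shown there that a protected gate permutes the colors measured along each curve. It is deduced that the gates are Clifford for abelian anyons and, on punctured spheres, that they are Pauli for Ising anyons and trivial when braiding is universal. The general case was left open.

Two families of gates are known. The first consists of the string operators of invertible objects. The second comes from braided autoequivalences of $\cC$ \cite{LVSV}; some of these fix every simple object and still act non-trivially in higher genus \cite{KB}. The physical theory of symmetries of anyons \cite{BBCW} suggests that there is nothing else, but we know of no earlier proof.

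We prove this here. Let $A$ be the group of invertible objects of $\cC$, and $\Aut(\cC)$ the group of braided autoequivalences, both up to isomorphism. As an illustration, we state the main result (Theorem \ref{main}) in the case of circuits on a closed surface.

\begin{thm}\label{intro}
Consider the string-net codes of $\cA$ on triangulations of $\Sigma$ whose mesh tends to zero. For each of them let $U$ be a circuit which preserves the code. Suppose that the gates of these circuits act on neighboring triangles, and that their depth is bounded.\\
a) When the mesh is small enough, $U$ acts on $V(\Sigma)$, up to a phase, as a product $F_*\psi_h$, where $F\in\Aut(\cC)$ and $\psi_h$ is the string operator of a class $h\in H_1(\Sigma,A)$.\\
b) These operators form, modulo phases, a finite group which is a quotient of $H_1(\Sigma,A)\rtimes\Aut(\cC)$.
\end{thm}

The general theorem allows punctures, two different codes, and approximate locality. One consequence is that the whole modular category, and not only its $S$-matrix \cite{Ha}, is an invariant of a code on a compact surface.

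Our starting point is the idea behind Blanchet's spin decomposition of TQFT modules \cite{Bl}. An invertible object grades the category, and the operators obtained by drawing it along curves form an action of a homology group which detects this grading. We use the idea in the reverse direction. We show that a protected gate multiplies the transport of a color around a handle by a phase, and that this phase is a grading. It therefore comes from an invertible object, and one of Blanchet's operators removes it.

The extraction of categorical data from local operators goes back to the theory of superselection sectors; see \cite{Og} for infinite lattices, and \cite{LW0,KL} for the hopping operators used below. Our axioms for codes are close to those of \cite{JNPW}.

Here is the plan of the article. Section 1 is about string operators, and Section 2 defines codes and protected gates. The main theorem is proved in Section 3 and applied to string-net codes in Section 4. Section 5 uses spin structures to show that constraints on the code space alone cannot give the theorem. Section 6 lists some examples.

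\section{Strings of invertible objects}
Let $\cC$ be a unitary modular category. We denote by $I$ a representative set of simple objects containing the unit $1$, by $d_x$ the dimensions, and by $S$ the matrix of Hopf link invariants.

Let $\Sigma$ be a closed connected oriented surface, and $Y$ a finite set, possibly empty, of framed points colored by simple objects. We call these points \emph{punctures}. The TQFT \cite{Tu} gives a Hilbert space $V(\Sigma,Y)$, which we suppose to be non-zero. A colored ribbon graph $\Gamma$ in $\Sigma\times[0,1]$ gives an operator $\Gamma_*$. By a \emph{closed graph} we mean a graph in the interior of $(\Sigma\setminus Y)\times[0,1]$, completed with the vertical strands $Y\times[0,1]$.

The next two lemmas are known (compare \cite{Ro} and \cite{GN}).

\begin{lem}\label{span}
Let $Y$ and $Y'$ be two colorings of the same points. If an isomorphism $V(\Sigma,Y)\to V(\Sigma,Y')$ commutes with all closed graphs, then $Y=Y'$ and the isomorphism is a scalar.
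\end{lem}
\begin{proof}
A small circle colored by $x$ around a puncture of color $y$ acts by $S_{xy}/d_y$. As $S$ is invertible, we get $Y=Y'$. It remains to see that closed graphs span $\End V(\Sigma,Y)$.

This space is spanned by the operators of connected sums of two handlebodies containing graphs. Such a cobordism is obtained from $\Sigma\times[0,1]$ by surgery on a link. Putting the Kirby color on the link, we find that graphs from $Y$ to $Y$ span.

Take such a graph and move it slightly off the vertical strands. At each puncture, join its two ends by a strand parallel to the vertical one, and encircle these two parallel strands with the Kirby color. The circle projects $y\otimes y^*$ onto the unit object. So the resulting closed graph is a non-zero multiple of the original graph.
\end{proof}

For $J\in A$ and $x\in I$, the double braiding of $J$ with $x$ is a scalar $\chi_J(x)$. We call \emph{grading} a map $\chi:I\to\mathbb{C}^*$ such that $\chi(z)=\chi(x)\chi(y)$ whenever $z$ occurs in $x\otimes y$. Each $\chi_J$ is a grading.

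\begin{lem}\label{grading}
Every grading is equal to $\chi_J$ for some $J\in A$.
\end{lem}
\begin{proof}
The values of a grading $\chi$ form a finite group, so they have modulus one. The map $x\mapsto\chi(x)d_x$ is a character of the fusion ring, hence it is $x\mapsto S_{Jx}/d_J$ for some $J\in I$. From $\sum_x|S_{Jx}|^2=\sum_xd_x^2$ we get $d_J=1$. Thus $J$ is invertible, and $S_{Jx}=\chi_J(x)d_x$.
\end{proof}

Let $\gamma$ be an oriented simple closed curve in $\Sigma\setminus Y$, or an arc joining two punctures. Color $\gamma\times\{\frac12\}$ with $J\in A$. In the case of an arc, fuse its ends into the two vertical strands, whose colors are thereby multiplied by $J$ and $J^*$. We obtain an invertible operator $\psi_\gamma(J)$. Let $\Gamma$ be a closed graph with simple colors. Passing the string through $\Gamma$ gives
\begin{equation}\label{comm}
\psi_\gamma(J)\,\Gamma_*=\Big(\prod\chi_J(x)^{\pm1}\Big)\,\Gamma_*\,\psi_\gamma(J).
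\end{equation}
The product runs over the points where $\gamma$ meets the projection of a strand of $\Gamma$; there $x$ is the color of the strand and $\pm1$ is the intersection sign.

A class $h\in H_1(\Sigma,Y;A)$ is represented by a sum of such colored curves. We denote by $\psi_h$ the product of their operators. As the $\chi_J$ are gradings, the total factor in (\ref{comm}) is an intersection number, which depends only on $h$. By Lemma \ref{span}, $\psi_h$ is well defined up to a scalar, and $\psi_h\psi_{h'}$ is proportional to $\psi_{h+h'}$. This is the projective form, for the whole group $A$, of the action in \cite[Section 3]{Bl}.

Let $\cC'$ be a second unitary modular category; primes will refer to it. A braided equivalence $F:\cC\to\cC'$ preserves the spherical structure with positive dimensions, so it is a ribbon equivalence. Recoloring graphs gives an isomorphism $F_*:V(\Sigma,Y)\to V'(\Sigma,FY)$, which intertwines $\Gamma_*$ and $(F\Gamma)_*$.

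\begin{dfn}
Let $Y$ and $Y'$ be colorings of the same punctures in $\cC$ and $\cC'$. We denote by $\cG$ the set of unitaries $V(\Sigma,Y)\to V'(\Sigma,Y')$ which are proportional to some $F_*\psi_h$.
\end{dfn}
There are finitely many equivalences $F$ up to isomorphism \cite{ENO}, so $\cG$ is finite modulo phases.

\section{Topological codes}
We fix a Riemannian metric on $\Sigma$. All lattice objects depend on an integer $k$, which tends to infinity and is omitted from the notation.

A \emph{code} is given by the following data. We have a finite set of sites in $\Sigma$ and a finite dimensional Hilbert space at each site; their tensor product is $\cH$. We also have a family of commuting orthogonal projections, the \emph{terms}. Each term acts on a set of sites of diameter at most $\varepsilon_k$, with $\varepsilon_k\to0$. The code space $\cL$ is the subspace fixed by all terms. For $R\subset\Sigma$, we write $\cO(R)$ for the algebra of operators acting on the sites in $R$.

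Let $\cP\subset\Sigma\setminus Y$ be a finite set of at least two framed points. For a coloring $a\in I^\cP$ we put $V(a)=V(\Sigma,Y\cup a)$. The constant coloring gives $V(1)=V(\Sigma,Y)$. If $a$ has the colors $x$ and $x^*$ at two points and $1$ elsewhere, then $V(a)\neq0$.

Let $E$ be a closed disc whose boundary avoids $Y\cup\cP$. We denote by $\Sk_E(a,b)$ the skein module of $E\times[0,1]$ with ends at the points of $Y\cup\cP$ in $E$, colored by $a$ at the bottom and by $b$ at the top. It is a space of morphisms between two tensor products in $\cC$, and it involves only the colors inside $E$. An element $f$ gives an operator $f_*:V(a)\to V(b)$ for each common coloring of the points outside $E$.

A system of \emph{holes} is a family of disjoint closed discs $D_p\subset\Sigma\setminus Y$ around the points $p\in\cP$. A disc is \emph{adapted} if its boundary avoids the punctures and the holes.

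\begin{dfn}\label{type}
A code has \emph{type} $(\cC,Y)$ if it comes with a unitary $\cL\cong V(\Sigma,Y)$ and satisfies the following. For each system of holes and $k$ large, there is a set of terms, called \emph{retained}, which act on no site in the holes and whose product $P$ has the two properties below.

(T1) There are non-zero Hilbert spaces $M_p(x)$, for $p\in\cP$ and $x\in I$, and a unitary
$$P\cH\cong\bigoplus_{a\in I^\cP}V(a)\otimes\bigotimes_{p\in\cP}M_p(a_p).$$
For some unit vectors $\Omega_p\in M_p(1)$, it identifies $v\in\cL$ with $v\otimes\bigotimes_p\Omega_p$.

(T2) For an adapted disc $E$, let $\cS_E$ be the span of the operators $f_*\otimes\mu\otimes\mathrm{id}$ on $P\cH$, where $f\in\Sk_E(a,b)$ and $\mu$ is a linear map from $\bigotimes_{p\in E}M_p(a_p)$ to $\bigotimes_{p\in E}M_p(b_p)$. Then for $k$ large $P\cO(E)P\subset\cS_E$. Moreover each $s\in\cS_E$ is the restriction of an operator in $\cO(E)$ which commutes with $P$ and has the same norm. We say that this operator \emph{realizes} $s$.
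\end{dfn}

The space $M_p(x)$ describes the internal states of an anyon $x$ in the hole $D_p$. Two cases of (T2) will be used repeatedly. If $E$ contains no hole and at most one puncture, then $\cS_E$ consists of scalars. If $E$ contains one hole $D_p$ and no puncture, then
$$\cS_E=\cB_p:=\bigoplus_{x\in I}\End M_p(x).$$

\begin{dfn}\label{gate}
Consider two codes on $\Sigma$. A sequence of unitaries $U:\cH\to\cH'$ is \emph{local} if, for every closed set $R$ and every neighborhood $R^+$ of $R$,
$$\sup_{O\in\cO(R),\ \|O\|\le1}\mathrm{dist}\big(UOU^*,\cO'(R^+)\big)\longrightarrow0,$$
and if the same holds for $U^*$. It is \emph{protected} if moreover $\|U\Pi U^*-\Pi'\|\to0$, where $\Pi$ and $\Pi'$ are the projections on the code spaces. It is \emph{exact} if each of these quantities vanishes for $k$ large. The induced operator is $\overline U=\Pi'U|_\cL$.
\end{dfn}

A circuit which maps $\cL$ onto $\cL'$, and whose depth times the diameter of its gates tends to zero, is protected and exact. On lattices of bounded geometry, the evolution for a bounded time under bounded short range interactions is local, by the Lieb--Robinson bounds \cite{BHV}.

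\section{The decomposition of a protected gate}
\begin{thm}\label{main}
Let $U$ be a protected sequence from a code of type $(\cC,Y)$ to a code of type $(\cC',Y')$, with the same punctures.\\
a) The categories $\cC$ and $\cC'$ are braided equivalent, and the distance from $\overline U$ to $\cG$ tends to zero.\\
b) If $U$ is exact, then $\overline U\in\cG$ for $k$ large.
\end{thm}

The proof goes through a notion in which the lattice no longer appears. Let $\cE$ be a finite family of closed discs in $\Sigma\setminus Y$ whose boundaries avoid $\cP$.

\begin{dfn}
A \emph{local isomorphism} for $(\cP,\cE)$ consists of bijections $\sigma_p:I\to I'$ with $\sigma_p(1)=1$, and of isomorphisms $\Phi_a:V(a)\to V'(\sigma a)$, where $(\sigma a)_p=\sigma_p(a_p)$. We require that, for $E\in\cE$ and $f\in\Sk_E(a,b)$, there exists $\varphi(f)\in\Sk'_E(\sigma a,\sigma b)$ such that
\begin{equation}\label{loc}
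\Phi_b\,f_*=\varphi(f)_*\,\Phi_a
\end{equation}
for all colorings of the points outside $E$.
\end{dfn}

\begin{proof}[Proof of Theorem \ref{main}]
Take the pair $(\cP,\cE)$ given by Proposition \ref{key} below; for this pair, every local isomorphism has $\Phi_1$ proportional to some $F_*\psi_h$. If $U$ is exact, then by Proposition \ref{transfer} the unitary $\overline U$ is the component $\Phi_1$ of a local isomorphism for $k$ large. This proves b). In general the same proposition shows that every subsequence of $\overline U$ has a further subsequence converging to a unitary of this kind. This proves a).
\end{proof}

\subsection{From the lattice to the TQFT}
Fix any pair $(\cP,\cE)$. Around each $p\in\cP$ choose three discs $D_p\subset D'_p\subset E_p$, each in the interior of the next. We take the $E_p$ disjoint from each other, from $Y$, and from the boundaries of the discs in $\cE$. We use the holes $D_p$ for the first code and the larger holes $D'_p$ for the second.

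The sign $\approx$ means that the difference tends to zero in norm, uniformly in the bounded vectors and operators involved. If $U$ is exact, it means equality for $k$ large. For an adapted disc $E$, we write $E^+$ for a slightly larger disc which contains the same holes and punctures. Only finitely many discs will occur.

\begin{lem}\label{into}
One has $P'UP\approx UP$.
\end{lem}
\begin{proof}
Cover the complement of the interiors of the $D'_p$ by the interiors of finitely many discs $B$. We choose them adapted to the holes $D_p$, with no hole and at most one puncture inside. Let $Q_B$ be the product of the terms of the second code supported in $B$. For $k$ large, each retained term of this code is a factor of some $Q_B$.

The operator $U^*Q_BU$ is approximately in $\cO(B^+)$, so $PU^*Q_BUP$ is approximately a scalar multiple of $P$. Evaluation on $\cL$ shows that the scalar is approximately $1$. Since $Q_B$ is a projection, $Q_BUP\approx UP$. We conclude by taking the product over $B$.
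\end{proof}

Choose unit vectors $\xi_p(x)\in M_p(x)$, with $\xi_p(1)=\Omega_p$, and put $\xi(a)=\bigotimes_p\xi_p(a_p)$.

\begin{lem}\label{pure}
There are maps $\sigma_p:I\to I'$, unit vectors $\xi'_p(x)\in M'_p(\sigma_px)$ and linear maps $\Phi_a:V(a)\to V'(\sigma a)$ such that
\begin{equation}\label{prod}
U\big(v\otimes\xi(a)\big)\approx\Phi_av\otimes\xi'(a),\qquad \xi'(a)=\textstyle\bigotimes_p\xi'_p(a_p).
\end{equation}
Moreover $\sigma_p(1)=1$ and $\Phi_1=\overline U$.
\end{lem}
\begin{proof}
Let $v\in V(a)$ be a unit vector. Put $\zeta=v\otimes\xi(a)$ and $\eta=P'U\zeta$, so that $\eta\approx U\zeta$ by Lemma \ref{into}. Fix $p$, and define the positive element $\rho\in\cB'_p$ by $\tr(\rho b)=\la\eta,b\eta\ra$.

If $O\in\cO'(E_p)$ realizes $b\in\cB'_p$, then $U^*OU\approx X$ for some $X\in\cO(E_p^+)$, and $PXP\in\cB_p$. Hence
\begin{equation}\label{state}
\tr(\rho b)\approx\la\xi_p(a_p),PXP\,\xi_p(a_p)\ra .
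\end{equation}
The right hand side depends neither on $v$ nor on the colors at the other points.

We claim that the largest eigenvalue of $\rho$ is approximately $1$. Let $e\in\cB'_p$ be a projection commuting with $\rho$, and put $t=\tr(\rho e)$. Take $X$ as above for $b=e$. Then $UX\zeta\approx e\eta$ and $\|X\zeta\|^2\approx t$.

Let $Z$ be the product of the retained terms of the first code whose support meets $E_p^+$. The other retained terms commute with $X^*X$ and fix $\zeta$, so $ZX^*X\zeta=PX^*XP\zeta$. Let $O_\xi\in\cO(E_p)$ realize the projection on $\xi_p(a_p)$, and put $T=O_\xi ZX^*$. Since $PX^*XP\in\cB_p$, we have
$$TX\zeta=\|X\zeta\|^2\,\zeta .$$
The operator $T$ is bounded and is supported in a slight enlargement of $E_p$. Thus $P'UTU^*P'\approx y$ for a bounded $y\in\cB'_p$, and the last identity gives $ye\eta\approx t\eta$. We pair with $(1-e)\eta$ and obtain
$$t(1-t)\approx\tr\big(\rho(1-e)ye\big)=0,$$
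because $e$ commutes with $\rho$.

Suppose that the largest eigenvalue were at most $1-\delta$, with $0<\delta<\frac13$. Adding eigenlines in decreasing order, we would find $e$ with $\frac13\le t\le1-\delta$. This contradicts $t(1-t)\approx0$, and the claim follows.

Given $x\in I$, choose $a$ with $a_p=x$ and $V(a)\ne0$, and choose $v$. Let $\xi'_p(x)$ be a unit eigenvector for the largest eigenvalue. As $\rho$ is block diagonal, we can take it in one block $M'_p(\sigma_px)$. For $x=1$ we use $\zeta\in\cL$ and take $\xi'_p(1)=\Omega'_p$.

By (\ref{state}), the projection on $\xi'_p(a_p)$ approximately fixes $\eta$, for all $a$, $v$ and $p$. So (\ref{prod}) holds, with $\Phi_av$ the partial scalar product of $\eta$ with $\xi'(a)$.
\end{proof}

\begin{lem}\label{onto}
For $k$ large the maps $\sigma_p$ are bijective, and the maps $\Phi_a$ are approximately unitary.
\end{lem}
\begin{proof}
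By (\ref{prod}), $\Phi_a$ is approximately isometric. Let $w\in V'(\sigma a)$ be a unit vector, and put $\zeta=U^*(w\otimes\xi'(a))$. We first show that
\begin{equation}\label{back}
\zeta\approx v\otimes\xi(a)\quad\text{for some }v\in V(a).
\end{equation}

Cover $\Sigma$ by the interiors of the $E_p$ and of finitely many other adapted discs, which avoid the $D'_p$ and contain at most one puncture. Let $B$ be a disc of this cover, and $O\in\cO(B)$. Then $P'UOU^*P'$ is approximately an element of $\cB'_p$ if $B=E_p$, and approximately a scalar otherwise. By (\ref{prod}), $\la\zeta,O\zeta\ra$ is therefore approximately the expectation of $O$ in any unit vector $v_0\otimes\xi(a_0)$, provided that $a_0$ and $a$ agree at $p$ when $B=E_p$.

Taking for $O$ the product of the retained terms supported in $B$, we get $P\zeta\approx\zeta$. Taking for $O$ an operator which realizes the projection on $\xi_p(a_p)$, we then get (\ref{back}). Hence $\Phi_a$ is approximately unitary.

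Suppose that $\sigma_px=\sigma_px'$. Let $O\in\cO'(E_p)$ realize a partial isometry sending $\xi'_p(x)$ to $\xi'_p(x')$. Choose $a$ with $a_p=x$ and a unit vector $v\in V(a)$, and let $a'$ be obtained from $a$ by putting $x'$ at $p$. By (\ref{prod}) and (\ref{back}), $U^*OU$ sends $v\otimes\xi(a)$ approximately to a unit vector in $V(a')\otimes\xi(a')$. But $PU^*OUP$ is approximately in $\cB_p$, which preserves the color at $p$. So $x=x'$, and $\sigma_p$ is injective.

The same argument for the protected sequence $U^*$ gives $|I'|\le|I|$. Thus $\sigma_p$ is bijective.
\end{proof}

\begin{pro}\label{transfer}
If $U$ is exact, then $(\sigma,\Phi)$ is a local isomorphism for $k$ large. In general, every subsequence has a further subsequence along which $\sigma$ is constant and $\Phi$ converges to a unitary local isomorphism.
\end{pro}
\begin{proof}
Let $E\in\cE$ and $f\in\Sk_E(a,b)$. Let $O\in\cO(E)$ realize $f_*\otimes\mu\otimes\mathrm{id}$, where $\mu$ is the rank one partial isometry from $\bigotimes_{p\in E}\xi_p(a_p)$ to $\bigotimes_{p\in E}\xi_p(b_p)$. Then $P'UOU^*P'\approx s$ for some $s\in\cS'_{E^+}=\cS'_E$.

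Take the matrix coefficient of $s$ from $\bigotimes_{p\in E}\xi'_p(a_p)$ to $\bigotimes_{p\in E}\xi'_p(b_p)$. It is given by an element $f'\in\Sk'_E(\sigma a,\sigma b)$, which does not depend on the colors outside $E$. By (\ref{prod}) we have $\Phi_bf_*\approx f'_*\Phi_a$ for all these colors. This settles the exact case.

In general, there are finitely many possibilities for $\sigma$, and the $\Phi_a$ are bounded maps between fixed finite dimensional spaces. So we can extract a convergent subsequence. The families of operators $f'_*$ form a finite dimensional space, which is closed, and (\ref{loc}) holds in the limit.
\end{proof}

\subsection{Rigidity of local isomorphisms}
Choose a rectangle $E_0\subset\Sigma\setminus Y$ and disjoint bands $\beta_1,\dots,\beta_n$ attached to its top side, with union $N$. We require that $\Sigma\setminus N$ is one open disc if $Y$ is empty, and otherwise a disjoint union of open discs with one puncture in each.

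Draw two parallel arcs along each band, and extend them vertically down to the middle line of $E_0$. Mark their $4n$ ends, and three more points of this line to the left of them. Call all these points $p_1,\dots,p_m$, from left to right. The set $\cP$ consists of the $p_i$, of a point $q\in E_0$ above the segment $[p_1,p_2]$, and of a point $o$ outside $N$. The points in $E_0$ have the horizontal framing.

The family $\cE$ consists of the following discs, none of which contains $o$:
\begin{itemize}
\item the rectangle $E_0$;
\item thin neighborhoods of the segments $[p_i,p_{i+1}]$, $[p_1,q]$ and $[q,p_2]$, and of the $2n$ arcs;
\item for each band, a neighborhood of the strip between its two arcs, containing four points of $\cP$ and the four thin discs which join them.
\end{itemize}

\begin{pro}\label{key}
For every local isomorphism for this pair $(\cP,\cE)$, the map $\Phi_1$ is proportional to $F_*\psi_h$, for some braided equivalence $F:\cC\to\cC'$ and some $h\in H_1(\Sigma,Y;A)$.
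\end{pro}
\begin{proof}
An element $f\in\Sk_E(a,b)$ is determined by the operators $f_*$. Indeed, give $o$ the color $c^*$ and the other points outside $E$ the color $1$. By factorization along $\partial E$, the operator $f_*$ determines the action of $f$ on $\Hom(c,\bigotimes_{p\in E}a_p)$, and $c\in I$ is arbitrary.

The same holds for $\cC'$, so $\varphi(f)$ is unique. It follows that $\varphi$ is linear, that it preserves identities and compositions, and that it is compatible with inclusions between discs of $\cE$.

\smallskip\noindent\emph{Hops.}
Let $E$ be the thin disc around one of the segments, with ends $p$ and $p'$. The module $\Sk_E((x,1),(1,x'))$ is zero unless $x=x'$. In this case it is spanned by the invertible \emph{hop} $t_{pp'}$, which carries $x$ along the segment. Since $\varphi(t_{pp'})$ is invertible, we have $\sigma_p=\sigma_{p'}$, and $\varphi(t_{pp'})$ is a non-zero multiple of the hop of $\cC'$. We write $\sigma$ for the common bijection at the points of $E_0$.

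We may multiply $\Phi_a$ by $\prod_p\nu_p(a_p)$, for non-zero scalars $\nu_p(x)$ with $\nu_p(1)=1$. This does not change $\Phi_1$, and it multiplies $\varphi(t_{pp'})$ by $\nu_{p'}(x)/\nu_p(x)$. The segments $[p_i,p_{i+1}]$ and $[p_1,q]$ form a tree, so we can arrange that $\varphi$ sends their hops to hops. When only one point has a non-trivial color, $t_{qp_2}t_{p_1q}=t_{p_1p_2}$ in $E_0$. Hence $\varphi$ also sends $t_{qp_2}$ to a hop.

\smallskip\noindent\emph{The equivalence.}
View $\alpha\in\Hom(x\otimes y,z)$ as a skein from $(x,y)$ to $(z,1)$ around $[p_i,p_{i+1}]$. We get a linear map
$$\varphi:\Hom(x\otimes y,z)\longrightarrow\Hom(\sigma x\otimes\sigma y,\sigma z).$$
It does not depend on $i$, since the different positions are related by hops. It preserves the unit constraints, which are given by identities and hops.

Choose $\alpha_j:x\otimes y\to z_j$ and $\bar\alpha_j:z_j\to x\otimes y$, with $z_j\in I$, such that $\alpha_i\bar\alpha_j=\delta_{ij}$ and $\sum_j\bar\alpha_j\alpha_j=\mathrm{id}$. Their images satisfy the same relations, so the map above is bijective.

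On the points $p_1,p_2,p_3$, the linear map $\varphi$ sends $\alpha(\alpha'\otimes\mathrm{id})$ to $\varphi(\alpha)(\varphi(\alpha')\otimes\mathrm{id})$, and $\alpha(\mathrm{id}\otimes\alpha')$ to $\varphi(\alpha)(\mathrm{id}\otimes\varphi(\alpha'))$. So it preserves the matrices which relate these two bases of $\Hom(x\otimes y\otimes z,w)$. This means that $\sigma$ and $\varphi$ define a monoidal equivalence $F:\cC\to\cC'$.

With colors $x,y$ at $p_1,p_2$ and $1$ at $q$, the composition $t_{qp_2}t_{p_2p_1}t_{p_1q}$ is an elementary crossing of the two strands. As $\varphi$ preserves hops, it preserves this crossing. Therefore $F$ is braided.

We now use $F$ to identify $\cC'$ with $\cC$, and replace $\Phi_1$ by $F_*^{-1}\Phi_1$. Then $\varphi$ fixes the hops and the vertices $\alpha_j$. It also fixes the $\bar\alpha_j$, which are determined by the $\alpha_j$. These skeins generate all skeins in $E_0$ with ends at the points $p_i$, so $\varphi$ fixes all of them.

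\smallskip\noindent\emph{The gradings.}
Consider one of the arcs, with colors $x$ and $x^*$ at its ends. In the thin disc around it, $\Sk((x,x^*),(1,1))$ is spanned by the strand $\ev_x$ which follows the arc. So $\varphi(\ev_x)=\chi(x)\ev_x$ for a non-zero scalar $\chi(x)$, and $\chi(1)=1$.

Each band gives two such functions: $\chi$ for its outer arc and $\tilde\chi$ for its inner arc. Color its four points by $x,y,y^*,x^*$. In the disc around the band, fusion of the two parallel strands reads
$$\ev^{\mathrm{out}}_x\,\ev^{\mathrm{in}}_y=\sum_j\ev^{\mathrm{out}}_{z_j}\circ(\alpha_j\otimes\bar\alpha_j^{\,*}).$$
The terms of the sum are linearly independent. The vertices $\alpha_j$ and $\bar\alpha_j^{\,*}$ lie in $E_0$, so $\varphi$ fixes them. Applying $\varphi$, we get $\chi(x)\tilde\chi(y)=\chi(z_j)$ for all $j$. The case $x=1$ gives $\tilde\chi=\chi$. Thus each band $\beta_e$ defines a grading $\chi_e$. By Lemma \ref{grading}, $\chi_e=\chi_{J_e}$ with $J_e\in A$.

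\smallskip\noindent\emph{Conclusion.}
A closed graph can be isotoped into $N\times[0,1]$, and its strands can then be fused in each band. So it is a linear combination of graphs $\Gamma$ made of one coupon in $E_0$ and of one strand, with a simple color $x_e$, along the outer arc of each band $\beta_e$. Such a graph is a skein in $E_0$ followed by the skeins $\ev_{x_e}$. By (\ref{loc}),
$$\Phi_1\Gamma_*=\Big(\prod_e\chi_{J_e}(x_e)\Big)\,\Gamma_*\Phi_1 .$$

By the choice of $N$, there is for each $e$ a curve $\gamma_e$ which crosses $\beta_e$ once and does not meet $N$ elsewhere. It is closed if the two sides of $\beta_e$ face the same component of $\Sigma\setminus N$; otherwise it is an arc between two punctures. Put $h=\sum_eJ_e\,\gamma_e$. With suitable orientations of the $\gamma_e$, formula (\ref{comm}) shows that $\psi_h$ has the same commutation with each $\Gamma_*$ as $\Phi_1$. Hence $\Phi_1\psi_h^{-1}$ commutes with all closed graphs, and it is a scalar by Lemma \ref{span}.
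\end{proof}

\section{Protected gates for string-net codes}
Let $\cA$ be a unitary fusion category and $\cC$ its center. Take triangulations of $\Sigma$ whose mesh tends to zero. The string-net code has a site in each triangle, with Hilbert space $\bigoplus\Hom_\cA(1,u_1\otimes u_2\otimes u_3)$, the sum being over triples of simple objects. Each edge has a term which matches the labels on its two sides. Each vertex has a term which is the plaquette projection of the dual graph.

Let $R$ be a compact surface which is a union of triangles, with boundary circles $s_1,\dots,s_r$. Let $H(R)$ be the subspace, in the tensor product over the triangles of $R$, which is fixed by the terms of the interior edges and vertices. We use the following description of string-net spaces, due to Kirillov \cite{Ki}; see \cite{KKR} for the unitary lattice form.

\smallskip
(K1) The tube algebra of a boundary circle $s$ is $\bigoplus_{x\in I}\End W_s(x)$, with $W_s(x)\neq0$. It acts by operators supported near $s$, which commute with the interior terms. As a module over the tube algebras,
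$$H(R)\cong\bigoplus_{x_1,\dots,x_r}V(R;x_1,\dots,x_r)\otimes\bigotimes_iW_{s_i}(x_i).$$

(K2) Suppose that $R$ is obtained by gluing $R_1$ and $R_2$ along a circle $s$. On $H(R_1)\otimes H(R_2)$, the product of the terms of $s$ is the sum over $x$ of the projections on the canonical vectors in $W_s(x)\otimes W_s(x)^*$. The resulting decomposition of $H(R)$ is the TQFT factorization along $s$.

\smallskip
To create a puncture of color $y$, we delete a triangle together with the terms of its edges and vertices. We then add as a new term a rank one projection in $\End W_s(y)$, where $s$ is the boundary of this triangle.

\begin{pro}\label{sn}
This code has type $(\cC,Y)$. The same is true after adding ancillas in a fixed product state.
\end{pro}
\begin{proof}
For $k$ large, a thin annulus around a given circle contains an essential simple loop of edges. So each hole $D_p$ lies in a slightly larger disc $\hat D_p$ which is a union of triangles. We retain the terms in the interior of the complement of these discs, including the terms of the punctures.

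Let $M_p(x)$ be the tensor product of $W_{\partial\hat D_p}(x)$ with the Hilbert spaces of the sites in $\hat D_p$. Then (K1) gives the decomposition in (T1). The vector $\Omega_p$ is obtained by applying (K2) to the disc $\hat D_p$, whose space $H(\hat D_p)$ involves only the color $1$.

Let $E$ be adapted. Choose a union of triangles $\hat E$ which is a disc, slightly larger than $E$, with boundary $s$. Let $P_{\mathrm{in}}$ be the product of the retained terms in the interior of $\hat E$. By (K1), its range on the sites of $\hat E$ is $\bigoplus_cW_s(c)\otimes K(c)$, where
$$K(c)=\bigoplus_{a}\Hom\Big(c,\bigotimes_{y\in Y\cap E}y\otimes\bigotimes_{p\in E}a_p\Big)\otimes\bigotimes_{p\in E}M_p(a_p)$$
and $a$ runs over the colorings of $\cP\cap E$.

By (K2), an element of $\bigoplus_c\End K(c)$, extended by zero, commutes with $P$. It acts on $P\cH$ as an element of $\cS_E$, and all elements of $\cS_E$ arise in this way. If $O\in\cO(E)$, then for $k$ large $P_{\mathrm{in}}OP_{\mathrm{in}}$ commutes with the tube algebra of $s$. So it belongs to $\bigoplus_c\End K(c)$, and $POP\in\cS_E$.

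To realize a given element of $\cS_E$, we take $\hat E$ slightly smaller than $E$ instead. We put zero in the blocks $c$ which do not occur in $P\cH$; this gives the equality of norms.

Ancillas inside $\hat D_p$ are absorbed in the spaces $M_p(x)$, and the others are fixed by retained terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
Statement a) is Theorem \ref{main} b) together with Proposition \ref{sn}. Statement b) follows because $F_*\psi_hF_*^{-1}$ is proportional to $\psi_{F(h)}$.
\end{proof}

\begin{rem}
The converse direction is known, and we do not reprove it. The string operators of invertible objects are local unitaries \cite{LW}. Braided autoequivalences of $\cC$ correspond to invertible $\cA$-bimodule categories \cite{ENO2}, and these are implemented by circuits of bounded depth with ancillas \cite{LVSV}.
\end{rem}

\begin{rem}
Local sequences are closed under composition. So Theorem \ref{main} a) also holds for the image of a string-net code under a local sequence. This applies to the ground spaces obtained by quasi-adiabatic continuation after a small perturbation \cite{BHM}.
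\end{rem}

\begin{cor}
If the string-net codes of $\cA$ and $\cA'$ on a closed surface are related by a protected sequence, then the centers of $\cA$ and $\cA'$ are braided equivalent.
\end{cor}

This holds even on the sphere, where each code consists of a single state. It separates the centers with equal modular data found in \cite{MS}, which the invariant of \cite{Ha} cannot do.

\section{Spin structures and unprotected gates}
The method of \cite{Bev} uses the fact that a protected gate normalizes the algebra of operators of each curve on the code space. One might hope to deduce Theorem \ref{main} from such conditions. The following example shows that this is impossible, even if one uses all subsurfaces.

Take the toric code on a closed surface of genus $g\ge1$. Its simple objects $1,e,m,em$ are invertible. The strings colored by $e$ and $m$ give two unitary representations $\mathsf E$ and $\mathsf M$ of $H_1(\Sigma,\Z/2)$. They generate $\End V(\Sigma)$, and
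$$\mathsf E(u)\mathsf M(v)=(-1)^{u\cdot v}\,\mathsf M(v)\mathsf E(u).$$
Let $Q$ be the quadratic form of a spin structure, so that $Q(u+v)=Q(u)+Q(v)+u\cdot v$ (see \cite[Section 1]{Bl}).

\begin{pro}
There is a unitary $G$ of $V(\Sigma)$ such that
$$G\,\mathsf E(u)\,G^*=(-1)^{Q(u)}\mathsf E(u)\mathsf M(u),\qquad G\,\mathsf M(u)\,G^*=\mathsf M(u).$$
It normalizes the algebra of graphs in every subsurface, but it is not a limit of protected gates.
\end{pro}
\begin{proof}
The quadratic relation says that $u\mapsto(-1)^{Q(u)}\mathsf E(u)\mathsf M(u)$ is a unitary representation. It has the same commutation with $\mathsf M$ as $\mathsf E$ has, so $G$ exists. The algebra of a subsurface is generated by the $\mathsf E(u)$ and $\mathsf M(u)$ with $u$ carried by this subsurface, so $G$ normalizes it.

A braided autoequivalence preserves the set $\{e,m\}$, because $em$ has twist $-1$. Hence an element of $\cG$ conjugates $\mathsf E(u)$ to $\pm\mathsf E(u)$ or to $\pm\mathsf M(u)$. Thus $G$ is not in the closed set $\cG$, and Theorem \ref{main} applies.
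\end{proof}

\section{Some examples}
The table gives the order of $\cG$ modulo phases, for a closed surface of genus $g\ge1$. Here $\ell$ is an odd prime.

\begin{center}
\begin{tabular}{l|c|c|c}
$\cA$ & $A$ & $|\Aut(\cC)|$ & order\\ \hline
$\mathrm{Vec}_{\Z/2}$ & $(\Z/2)^2$ & $2$ & $2^{4g+1}$\\
$\mathrm{Vec}_{\Z/\ell}$ & $(\Z/\ell)^2$ & $2(\ell-1)$ & $2(\ell-1)\ell^{4g}$\\
$\mathrm{Vec}_{S_3}$ & $\Z/2$ & $2$ & $2^{2g+1}$\\
Ising & $(\Z/2)^2$ & $1$ & $2^{4g}$\\
Fibonacci & $1$ & $1$ & $1$
\end{tabular}
\end{center}

The groups $\Aut(\cC)$ in the first three lines are taken from \cite{ENO2,NR}. In the last two lines $\cC$ is the product of $\cA$ with its reverse. Dimensions and twists force an autoequivalence to preserve both factors, and these have no non-trivial autoequivalence.

In all five cases each non-trivial $F$ moves a simple object, and the operators of the simple colors on a non-separating curve are linearly independent. Together with (\ref{comm}), this shows that $H_1(\Sigma,A)\rtimes\Aut(\cC)$ acts faithfully, which gives the last column.

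With punctures, in any genus, the Fibonacci code still has no protected gate other than phases. For the Ising code the only ones are the strings of invertible objects, along closed curves or between punctures.

\end{document}
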